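\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CBbb}{\mathbb C}
\newcommand{\ZBbb}{\mathbb Z}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Sbar}{\overline S}
\newcommand{\pibar}{\overline\pi}
\newcommand{\lra}{\longrightarrow}
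\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Spin Higgs bundles and the squaring map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60; Secondary 14H40, 14H70}

\begin{abstract}
We give a short proof of the theorem of Mukhopadhyay and Wentworth describing the generic Hitchin fibers for spin and twisted spin Higgs bundles. The square of a rotation has a canonical lift to the spin group. This yields a two-term resolution of the sheaf of automorphisms of a spin Higgs bundle, and the theorem is read off from its cohomology sequence. Neither Hecke transformations nor the description of the orthogonal Hitchin fibers is needed.
\end{abstract}

\maketitle

\section{Results}

Fix a compact Riemann surface $X$ of genus $g\geq 2$, a point $x_0\in X$, and an integer $N\geq 3$, written as $2m$ or $2m+1$. We consider Higgs bundles for the special Clifford group $\SC(N)$. The semistable ones with Clifford norm $\Ocal_X$ are the \emph{spin} Higgs bundles, and those with norm $\Ocal_X(x_0)$ are the \emph{twisted spin} Higgs bundles. Denote their coarse moduli spaces by $\Mcal^+_{\Spin(N)}$ and $\Mcal^-_{\Spin(N)}$. The Hitchin maps
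$$
h^\pm:\Mcal^\pm_{\Spin(N)}\lra \Bcal(N)=
\begin{cases}
\bigoplus_{i=1}^{m}H^0(X,K_X^{2i}), & N=2m+1,\\
\bigoplus_{i=1}^{m-1}H^0(X,K_X^{2i})\oplus H^0(X,K_X^m), & N=2m,
\end{cases}
$$
record the coefficients of the characteristic polynomial of the Higgs field, with the Pfaffian in place of the determinant when $N$ is even.

A generic $\vec b\in\Bcal(N)$ determines a smooth \emph{spectral curve} $\pi:S\to X$ of degree $2m$ with an involution $\sigma$ (see Section \ref{sec:curve}). Put $\Sbar=S/\sigma$, so that $\pi$ factors as
$$
S\stackrel{p}{\lra}\Sbar\stackrel{\pibar}{\lra}X .
$$
Write $J$ for the Jacobian and $J_2$ for its $2$-torsion. Let $K(S,\Sbar)$ be the kernel of $\Nm_{S/\Sbar}:J(S)\to J(\Sbar)$. Its identity component is the Prym variety $P(S,\Sbar)$. An element $\eta\in J_2(\Sbar)$ acts on $K(S,\Sbar)\times J_2(X)$ through translation by $(p^\ast\eta,\Nm_{\Sbar/X}\eta)$, and the quotient is written $K(S,\Sbar)\times_{J_2(\Sbar)}J_2(X)$. The purpose of this note is to give a simpler proof of the following result of Mukhopadhyay and Wentworth \cite[Theorem 1.1]{MW}.

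\begin{theorem}[{\sc Spectral Data}]\label{thm:main}
If $\vec b\in\Bcal(N)$ is generic, then
$$
A:=K(S,\Sbar)\times_{J_2(\Sbar)}J_2(X)
$$
is an abelian variety, and each of the two fibers $(h^\pm)^{-1}(\vec b)$ is a torsor over $A$. Moreover,
$$
A=
\begin{cases}
P(S,\Sbar)\times_{J_2(\Sbar)}J_2(X), & N\text{ odd},\\
P(S,\Sbar)\times_{H_1/H_0}J_2(X), & N\text{ even}.
\end{cases}
$$
In the second line, $H_0\simeq\ZBbb/2$ is generated by the line bundle $\Lcal\in J_2(\Sbar)$ of the \'etale double cover $p$, and $H_1\subset J_2(\Sbar)$ is its annihilator for the Weil pairing.
\end{theorem}

\begin{corollary}\label{cor:connected}
The generic fibers of $h^+$ and $h^-$ are connected.
\end{corollary}

The proof in \cite{MW} starts from Hitchin's description of the fibers for $\SO(N)$, which for odd $N$ passes through the symplectic group (see \cite{Hitchin87,Hitchin07}, and \cite{Klingner} for a detailed account). It realizes translation on the Prym variety by Hecke transformations along a divisor, lifts these to $\SC(N)$, and checks that the choice of divisor does not matter. The action of $J_2(\Sbar)$ is then found by a deformation argument. We use none of these steps.

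The idea here is as follows. All Higgs bundles over $\vec b$ are locally isomorphic, so they are classified by the first cohomology of a sheaf of automorphisms. Away from finitely many points, the automorphisms of the orthogonal Higgs bundle are the functions $f$ on $S$ with $f\cdot\sigma^\ast f=1$. Let $\Tcal$ be the sheaf on $X$ of such functions. The two spin lifts $\pm\tilde f$ of $f$ have the same square, and every spin automorphism is locally of the form $\pm\tilde f^{\,2}$. The identity $(e_1e_2)^2=-1$ in the Clifford algebra tells us when $\pm\tilde f^{\,2}$ is trivial. The outcome is a resolution
$$
1\lra\pibar_\ast\mu_2\lra\Tcal\times\mu_2\lra\Acal\lra 1,\qquad \mu_2=\{\pm1\},
$$
of the sheaf $\Acal$ of spin automorphisms. On first cohomology its terms become $J_2(\Sbar)$, $K(S,\Sbar)\times J_2(X)$ and $A$. The same sequence serves for both parities of $N$ and both signs.

That Hitchin fibers are governed by a commutative sheaf of automorphisms is a principle due to Faltings \cite{Faltings}, Donagi--Gaitsgory \cite{DG} and Ng\^o \cite{Ngo}. We verify directly the case we need. The module structure used for this goes back to \cite{Hitchin87,BNR}; see also Hameister--Ng\^o \cite{HN}, where the generator $p_m/\lambda$ of Lemma \ref{lem:curve} appears. Over a number field, Bruinier--Kudla--Yang \cite[Section 2]{BKY} present certain maximal tori of $\SC(2m)$ as quotients by the kernel of a norm, which is analogous to the resolution above. Lemmas \ref{lem:curve}(2) and \ref{lem:connected} correspond to \cite[Lemmas 2.7 and 4.2]{MW}. We prove them in full, borrowing from there the use of determinants and of the Weil pairing.

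\section{Preliminaries}

We work with holomorphic objects and the classical topology. Direct image under a finite map is then exact and preserves cohomology. For a compact connected Riemann surface $Y$, the exponential and Kummer sequences give
\begin{equation}\label{eqn:kummer}
H^2(Y,\Ocal_Y^\times)=0,\qquad H^1(Y,\mu_2)=J_2(Y),\qquad H^2(Y,\mu_2)=\Pic(Y)/2\Pic(Y)=\ZBbb/2,
\end{equation}
the last identification being by the degree.

\subsection{Clifford Higgs bundles}\label{sec:clifford}

We have $\SC(N)=(\Spin(N)\times\CBbb^\times)/\mu_2$, and the Clifford norm is the character $\Q[s,t]=t^2$. Suppose that $s\in\SO(N)$ satisfies $s^2=1$, and let $e_1,\dots,e_{2k}$ be an orthonormal basis of its $(-1)$-eigenspace. The lifts of $s$ to $\Spin(N)$ are $\tilde s=\pm(e_1e_2)\cdots(e_{2k-1}e_{2k})$. The $k$ factors commute and each has square $-1$, so
\begin{equation}\label{eqn:sign}
\tilde s^{\,2}=(-1)^k .
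\end{equation}

An \emph{orthogonal Higgs bundle} is an oriented orthogonal bundle $V$ of rank $N$ with a skew-symmetric map $\Phi:V\to V\otimes K_X$. A \emph{Clifford Higgs bundle} is an $\SC(N)$-bundle $E$ with such a field on its associated orthogonal bundle. Either is said to lie \emph{over} $\vec b$ if the invariants of $\Phi$ equal $\vec b$. We use two standard facts.
\begin{itemize}
\item Over every $\vec b$ there is a Clifford Higgs bundle with trivial norm. The Hitchin section provides one, on the bundle induced from $K_X^{1/2}\oplus K_X^{-1/2}$ by the principal homomorphism $\SL(2)\to\Spin(N)$ \cite{Hitchin92}.
\item The isomorphism classes of stable Higgs bundles with only central automorphisms form a smooth open subset of $\Mcal^\pm_{\Spin(N)}$, and a holomorphic family of them induces a holomorphic map to this subset (cf.\ \cite{BR,Faltings}).
\end{itemize}

\subsection{The spectral curve}\label{sec:curve}

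Write $\vec b=(b_2,\dots,b_{2m})$ for $N$ odd. For $N$ even, write $\vec b=(b_2,\dots,b_{2m-2},p_m)$ and set $b_{2m}=p_m^2$. Let $\lambda$ be the tautological section on the total space of $K_X$, and identify $X$ with the zero section. Let $S'$ be the curve cut out by
$$
\chi=\lambda^{2m}+b_2\lambda^{2m-2}+\dots+b_{2m},
$$
and let $S$ be its normalization. The involution $\sigma$ is induced by $\lambda\mapsto-\lambda$. We assume that:
\begin{itemize}
\item the last entry of $\vec b$ has simple zeros, forming a set $Z\subset X$;
\item $b_{2m-2}$ vanishes nowhere on $Z$ (where $b_0=1$);
\item $S'$ is smooth off the zero section.
\end{itemize}
These conditions are generic by Bertini's theorem. For the last one, vary $b_2$ and use that $K_X^2$ has no base points.

Near a point of $Z$ we have $\chi=u\lambda^2+b_{2m}$, with $u$ a $\sigma$-invariant unit. Take the last entry of $\vec b$ as a coordinate $z$ on $X$, and put $w=\sqrt{-u}\,\lambda$. Then $\sigma(z,w)=(z,-w)$, and $S'$ has equation
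\begin{equation}\label{eqn:local}
w^2=z\quad(N\text{ odd}),\qquad\qquad w^2=z^2\quad(N\text{ even}).
\end{equation}
So for $N$ odd, $S=S'$ meets $X$ transversally in $Z$, which is the nonempty fixed set of $\sigma$ on $S$. For $N$ even, $S'$ has a node at each point of $Z$, the involution exchanges its two branches, and $p$ is \'etale. In this case $p_\ast\Ocal_S=\Ocal_{\Sbar}\oplus\Lcal$.

\begin{lemma}\label{lem:curve}
\begin{enumerate}
\item The curve $S$ is connected, and $\pi^\ast:J(X)\to J(S)$ is injective.
\item If $N$ is even, then $\Nm_{\Sbar/X}\Lcal\simeq\Ocal_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The direct image of $\Ocal_{S'}$ is $\bigoplus_{i=0}^{2m-1}K_X^{-i}\lambda^i$. For $N$ odd this is $\pi_\ast\Ocal_S$. For $N$ even, \eqref{eqn:local} shows that $\nu=p_m/\lambda$ is holomorphic on $S$ and separates the two points over each node. Thus $1,\dots,\lambda^{2m-1},\nu$ generate $\pi_\ast\Ocal_S$ as a module. The relation $\lambda^{2m-1}+\dots+b_{2m-2}\lambda+p_m\nu=0$ eliminates $\lambda^{2m-1}$, and since the rank is $2m$,
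\begin{equation}\label{eqn:image}
\pi_\ast\Ocal_S=\bigoplus_{i=0}^{2m-2}K_X^{-i}\lambda^i\ \oplus\ K_X^{1-m}\nu .
\end{equation}
For either parity, $\pi_\ast\Ocal_S$ is the sum of $\Ocal_X$ and line bundles of negative degree. Hence $h^0(S,\pi^\ast\xi)=h^0(X,\xi)$ for all $\xi\in J(X)$, which proves (1).

The even and odd parts of \eqref{eqn:image} are $\pibar_\ast\Ocal_{\Sbar}$ and $\pibar_\ast\Lcal$, and both have determinant $K_X^{-m(m-1)}$. As $\det\pibar_\ast\Lcal=\det\pibar_\ast\Ocal_{\Sbar}\otimes\Nm_{\Sbar/X}\Lcal$, this proves (2).
\end{proof}

\subsection{Functions of norm one}

Define a sheaf $\Tcal$ on $X$ by the exact sequence
$$
1\lra\Tcal\lra\pi_\ast\Ocal_S^\times\xrightarrow{\ f\,\mapsto\, f\cdot\sigma^\ast f\ }\pibar_\ast\Ocal_{\Sbar}^\times\lra1 .
$$
The last map sends $p^\ast a$ to $a^2$, so it is indeed onto, both locally and on global sections. On $H^1$ it induces the norm $\Pic(S)\to\Pic(\Sbar)$, which is onto and preserves degrees. Therefore
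\begin{equation}\label{eqn:T}
H^1(X,\Tcal)=K(S,\Sbar),\qquad H^2(X,\Tcal)=0 .
\end{equation}

Let $\Tcal_1\subset\Tcal$ consist of the functions equal to $1$ at the fixed points of $\sigma$. It differs from $\Tcal$ only over $Z$, and only for $N$ odd. We have
\begin{equation}\label{eqn:squares}
\Tcal_1=\text{the image sheaf of }\ \Tcal\to\Tcal,\ f\mapsto f^2 .
\end{equation}
Indeed, sections of $\Tcal$ equal $\pm1$ at the fixed points, so their squares lie in $\Tcal_1$. Conversely, take a germ of $\Tcal_1$. Near a free orbit $\{y,\sigma y\}$, choose any square root $f$ at $y$ and use $1/\sigma^\ast f$ at $\sigma y$. Near a fixed point, choose the root $f$ with value $1$. Then $f\cdot\sigma^\ast f$ has square $1$ and value $1$, so it equals $1$.

\section{Automorphisms from spectral data}

\subsection{The orthogonal case}

\begin{lemma}\label{lem:local}
Any two orthogonal Higgs bundles over $\vec b$ are locally isomorphic. The sheaf of automorphisms of each is $\Tcal_1$. At a general point $x\in X$, a section $f$ of $\Tcal_1$ acts by $f(y)$ on the eigenline of $\Phi_x$ belonging to $y\in\pi^{-1}(x)$, and trivially on $\ker\Phi_x$.
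\end{lemma}

\begin{proof}
Put $\Sigma=S$ for $N$ even, and let $\Sigma$ be the nodal curve $S\cup X$ for $N$ odd. Let $\Rcal$ be the direct image of $\Ocal_\Sigma$ on $X$, and let $(V,\Phi)$ lie over $\vec b$.

We claim that $V$ is a locally free $\Rcal$-module of rank one. Letting $\lambda$ act as $\Phi$ makes $V$ a torsion-free sheaf on the curve $\det(\lambda-\Phi)=0$, of rank one on each component. This curve is $S'$ or $S\cup X$, and its only singularities are nodes at the points of $Z$. At a node, such a sheaf is isomorphic either to the local ring or to its normalization \cite[Part 8]{Seshadri}, and its fiber has dimension $1$ or $2$ accordingly. The fiber at $z\in Z$ is the cokernel of $\Phi_z$. A skew-symmetric matrix has even rank, so this dimension has the parity of $N$. The claim follows.

Off $Z$, the algebra $\Rcal$ is generated by $\lambda$. By continuity, then, a map commutes with the Higgs fields exactly when it is $\Rcal$-linear, and
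\begin{equation}\label{eqn:adjoint}
(fv,v')=(v,(\sigma^\ast f)v')\qquad\text{for }f\in\Rcal .
\end{equation}

Given a second Higgs bundle over $\vec b$, identify it locally with $V$ as an $\Rcal$-module. Its bilinear form is $(av,v')$ for some invertible self-adjoint $a$. Both forms satisfy \eqref{eqn:adjoint}, so $a$ is $\Rcal$-linear, and hence is a $\sigma$-invariant unit of $\Rcal$. Taking a local square root on $\Sigma/\sigma$, write $a=c^2$ with $\sigma^\ast c=c$. Then $(av,v')=(cv,cv')$, so $c$ is an isometry commuting with the Higgs fields. For $N$ even it preserves the orientations, because both Pfaffians equal $p_m\neq0$. For $N$ odd, one of $\pm c$ does.

Finally, by \eqref{eqn:adjoint} the isometries of $V$ commuting with $\Phi$ are the $f\in\Rcal$ with $f\cdot\sigma^\ast f=1$. At a general point, the eigenvalues of $f$ are its values on the fiber of $\Sigma$, and those on $S$ come in inverse pairs. So the condition $\det f=1$ is automatic for $N$ even, and means $f|_X=1$ for $N$ odd. In both cases, restriction to $S$ identifies these $f$ with $\Tcal_1$.
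\end{proof}

\begin{corollary}\label{cor:local}
The Clifford Higgs bundles over $\vec b$ are all locally isomorphic. They are stable and have only central automorphisms.
\end{corollary}

\begin{proof}
A map from a disk to $\SO(N)$ lifts to $\Spin(N)$, which gives the first statement. Since $S$ is connected, $\chi$ is irreducible over $\CBbb(X)$. At the generic point of $X$, the only $\Phi$-invariant subspaces of $V$ are therefore $0$, $V$, and the kernel and image of $\Phi$. All of these are nondegenerate. So there is no nonzero invariant isotropic subbundle, hence no proper parabolic reduction compatible with $\Phi$, and stability holds vacuously. Global sections of $\Tcal_1$ are constants $\pm1$, so global automorphisms are central.
\end{proof}

\subsection{Lifting squares}

Fix a Clifford Higgs bundle $(E,\Phi)$ over $\vec b$ with trivial norm. Let $\Gcal$ be its sheaf of automorphisms, and let $\Acal$ be the kernel of $\Q:\Gcal\to\Ocal_X^\times$. In a local trivialization, sections of $\Acal$ are the maps to $\Spin(N)$ that centralize $\Phi$. By Lemma \ref{lem:local} there is an exact sequence
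\begin{equation}\label{eqn:cover}
1\lra\mu_2\lra\Acal\lra\Tcal_1\lra1 .
\end{equation}
Let $X^\circ\subset X\setminus Z$ be the cofinite set where $\Phi$ has $N$ distinct eigenvalues. At a point of $X^\circ$, the centralizer of $\Phi$ in $\SO(N)$ is a maximal torus, so its preimage in $\Spin(N)$ is also a torus. By continuity $\Acal$ is commutative, and so is $\Gcal=\Acal\cdot\Ocal_X^\times$.

\begin{proposition}\label{prop:key}
The squaring map $\Tcal\to\Tcal_1$ lifts to a homomorphism $\rho:\Tcal\to\Acal$ for which the following sequence is exact:
\begin{equation}\label{eqn:key}
1\lra\pibar_\ast\mu_2\xrightarrow{\ (p^\ast,\,\Nm_{\Sbar/X})\ }\Tcal\times\mu_2\xrightarrow{\ (f,\delta)\,\mapsto\,\delta\rho(f)\ }\Acal\lra1 .
\end{equation}
\end{proposition}

\begin{proof}
Over $X^\circ$ we have $\Tcal=\Tcal_1$, so a section $f$ of $\Tcal$ has two local lifts $\pm\tilde f$ to $\Acal$. Set
$$
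\rho(f)=\tilde f^{\,2}.
$$
This is independent of the sign, and it is a homomorphism because $\Acal$ is commutative. Now let $f$ be defined over a small disk about a point outside $X^\circ$. Then $f^2\in\Tcal_1$ has two lifts to $\Acal$ over the disk. Exactly one of them agrees with $\rho(f)$ on the punctured disk, as the latter is connected. This extends $\rho$ to all of $X$.

The last map in \eqref{eqn:key} is onto by \eqref{eqn:squares} and \eqref{eqn:cover}. If $(f,\delta)$ is in its kernel, then $f^2=1$. Hence $\sigma^\ast f=f^{-1}=f$, and $f=p^\ast\epsilon$ for a unique section $\epsilon$ of $\pibar_\ast\mu_2$. It remains to show that
$$
\rho(p^\ast\epsilon)=\Nm_{\Sbar/X}(\epsilon)
$$
for every such $\epsilon$. This can be checked at a general point $x$. Suppose that $\epsilon=-1$ at exactly $k$ points of $\pibar^{-1}(x)$. The right side is then $(-1)^k$. By Lemma \ref{lem:local}, $p^\ast\epsilon$ acts on $V_x$ with a $(-1)$-eigenspace of dimension $2k$. So the left side is also $(-1)^k$, by \eqref{eqn:sign}.
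\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eqn:kummer} and \eqref{eqn:T}, the cohomology sequence of \eqref{eqn:key} reads
$$
J_2(\Sbar)\xrightarrow{(p^\ast,\,\Nm)}K(S,\Sbar)\times J_2(X)\to H^1(X,\Acal)\to\ZBbb/2\xrightarrow{\Nm}\ZBbb/2\to H^2(X,\Acal)\to0 .
$$
The map $\ZBbb/2\to\ZBbb/2$ is an isomorphism, because $\Nm:\Pic(\Sbar)\to\Pic(X)$ preserves degrees. Hence
$$
H^1(X,\Acal)=A,\qquad H^2(X,\Acal)=0 .
$$
The map $\Q:\Gcal\to\Ocal_X^\times$ squares scalars, so it is onto both locally and on global sections. Its kernel is $\Acal$, and we obtain an exact sequence
$$
0\lra A\lra H^1(X,\Gcal)\stackrel{\Q}{\lra}\Pic(X)\lra0 .
$$
By Corollary \ref{cor:local}, regluing $(E,\Phi)$ by cocycles identifies $H^1(X,\Gcal)$ with the set of isomorphism classes of Clifford Higgs bundles over $\vec b$, all of which are stable. Under this identification $\Q$ is the Clifford norm. Thus the fibers $(h^\pm)^{-1}(\vec b)$ are the cosets $\Q^{-1}(\Ocal_X)$ and $\Q^{-1}(\Ocal_X(x_0))$ of $A$. In particular they are nonempty, and $A$ acts simply transitively on each.

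Lemma \ref{lem:connected} below gives the two Prym descriptions of $A$, and shows that $A$ is an abelian variety with an isogeny $P(S,\Sbar)\to A$. It remains only to see that the bijective orbit maps $A\to(h^\pm)^{-1}(\vec b)$ are isomorphisms of varieties. The universal cover of $A$ is the $\sigma$-odd part of $H^1(X,\pi_\ast\Ocal_S)$. Represent its elements $t$ by odd cocycles $u_{ij}(t)$ depending linearly on $t$. Regluing by $\rho(\exp u_{ij}(t))$ gives a holomorphic family, so the orbit maps are holomorphic. The fibers lie in the smooth locus of $\Mcal^\pm_{\Spin(N)}$ by Corollary \ref{cor:local}, so for generic $\vec b$ they are smooth. A holomorphic bijection of complex manifolds is biholomorphic, and here it is algebraic by Chow's theorem. \qed

\section{Connectedness}

For either parity of $N$, let $H_0$ be the kernel of $p^\ast:J_2(\Sbar)\to J(S)$, and let $H_1=H_0^\perp$ be its annihilator for the Weil pairing. We recall the basic facts on connected double covers from \cite[Sections 2--3]{Mumford}. If $p$ is ramified, then $H_0=0$, so $H_1=J_2(\Sbar)$, and $K(S,\Sbar)=P(S,\Sbar)$. If $p$ is \'etale, then $H_0=\{\Ocal_{\Sbar},\Lcal\}$, the group $K(S,\Sbar)$ has two components, and $p^\ast H_1$ is the $2$-torsion subgroup of $P(S,\Sbar)$. In both cases it follows that
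\begin{equation}\label{eqn:mumford}
K(S,\Sbar)=P(S,\Sbar)\cdot p^\ast J_2(\Sbar),\qquad H_1=\{\eta\in J_2(\Sbar)\mid p^\ast\eta\in P(S,\Sbar)\}.
\end{equation}

\begin{lemma}\label{lem:connected}
We have $A=P(S,\Sbar)\times_{H_1/H_0}J_2(X)$, and the natural map $P(S,\Sbar)\to A$ is onto with finite kernel. In particular, $A$ is an abelian variety.
\end{lemma}

\begin{proof}
By \eqref{eqn:mumford}, the map $P(S,\Sbar)\times J_2(X)\to A$ is onto, and its kernel is the image of $H_1$. The subgroup $H_0$ acts trivially by Lemma \ref{lem:curve}(2). This proves the formula.

For the rest, it suffices to show that $\Nm_{\Sbar/X}(H_1)=J_2(X)$. Let $\xi\in J_2(X)$ annihilate $\Nm_{\Sbar/X}(H_1)$. Pullback and norm are adjoint for the Weil pairings, so $\pibar^\ast\xi\in H_1^\perp=H_0$. Then $\pi^\ast\xi$ is trivial, and so is $\xi$ by Lemma \ref{lem:curve}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:connected}]
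By Theorem \ref{thm:main}, these fibers are isomorphic to $A$.
\end{proof}

\end{document}
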